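\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3.0cm]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\title[Dicritical foliations: a short proof by unfoldings]{Dicritical foliations in dimension three: a short proof by unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular holomorphic foliations, unfoldings, centres, closed meromorphic forms}

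\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cerveau, Lins Neto and Ravara-Vago on germs of foliations of $(\C^3,0)$ with \emph{dicritical} initial part. All nilpotent singularities are treated at once, by showing that a local unfolding of a degree two foliation of the plane is always induced by a global one. The non-resonance hypothesis of the original statement is no longer needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this article is the local structure of codimension one holomorphic foliations in dimension three. A germ $\F_\omega$ of such a foliation is defined by a $1$-form $\omega\in\Omega^1(\C^3,0)$ with $\omega\wedge d\omega=0$, whose zero set has codimension at least two. Expand it in forms with homogeneous coefficients:
$$\omega=\omega_\nu+\omega_{\nu+1}+\cdots,\qquad \omega_\nu\neq0 .$$
One would like to know how much of $\F_\omega$ is determined by the \emph{initial part} $\omega_\nu$. We consider the \emph{dicritical} case $i_R\omega_\nu=0$, where $R=\sum z_i\,\partial/\partial z_i$. When ${\rm Cod\ Sing}\ \omega_\nu\geq2$, the initial part then defines a foliation $\G=[\F_{\omega_\nu}]$ of degree $\nu-1$ on $\PP^2$.

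Two kinds of answer are known. The first is rigidity: Camacho and Lins Neto \cite{CL} proved that $\omega$ is conjugate to $\omega_\nu$ if $\nu\geq3$ and $d\omega_\nu$ vanishes only at the origin. The second is integrability: a closed form defining $\G$ propagates to $\F_\omega$. Cerveau, Lins Neto and Ravara-Vago \cite{CLR} showed how the singular points of $\G$ govern these phenomena, and we keep their vocabulary. A singular point is a \emph{centre} if $\G$ has a Morse first integral there. It is \emph{nilpotent} if the linear part of a local defining form is of type $x\,dx$. The foliation $\G$ is \emph{without nilpotence} if none of these linear parts is zero or of type $x\,dx$.

\begin{main}\label{main}
Let $\omega\in\Omega^1(\C^3,0)$ be integrable, with dicritical initial part $\omega_\nu$ such that ${\rm Cod\ Sing}\ \omega_\nu\geq2$, and let $\G=[\F_{\omega_\nu}]$.
\begin{enumerate}
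\item If $\nu=1$, then $\F_\omega$ is holomorphically conjugate to the foliation $z_2dz_1-z_1dz_2=0$, so that a quotient of two coordinates is a first integral.
\item If $\nu=2$, then $\F_\omega$ is defined by a closed meromorphic $1$-form.
\item If $\nu\geq3$ and $\G$ is without nilpotence and has no centre, then $\F_\omega$ is holomorphically conjugate to $\F_{\omega_\nu}$.
\item If $\nu=3$ and $\G$ has a centre, then $\F_\omega$ is defined by a closed meromorphic $1$-form.
\item If $\nu=3$ and $\G$ has a nilpotent singular point, then $\F_\omega$ is defined by a closed meromorphic $1$-form or is holomorphically conjugate to $\F_{\omega_3}$.
\item If $\nu=3$ and $\G$ has a singular point with zero linear part, then $\F_\omega$ is transversely affine: $d\omega=\eta\wedge\omega$ for a closed meromorphic $1$-form $\eta$.
\end{enumerate}
\end{main}

This is the main theorem of \cite{CLR}, except that point 5 is obtained there under a non-resonance condition. Point 5 is also where the difficulty of that paper lies (\S5 and \S\S7--11). The proof there starts from Loray's preparation theorem \cite{L} and separates the Milnor numbers $2,\dots,6$. It goes through Taylor coefficients of first integrals, normal forms in degree two, reduction of singularities, holonomy and small divisors. We replace all of this by two observations.

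The first is local (Section \ref{local}). If a singular point with non-zero linear part has a non-trivial unfolding, then the nearby fibres have a singular point with a first integral $f$. Perturbing $f$ to $f+txy$ then produces a centre. The second is global (Section \ref{global}). In degree two every local unfolding is induced by a deformation of $\G$ \emph{among foliations of degree two}, because $H^2(\PP^2,\OO(-1))=0$. Thus, if $\F_\omega$ is not conjugate to $\F_{\omega_3}$ in point 5, then $\G$ is a limit of degree two foliations with a centre. These are defined by closed forms, by Dulac's theorem \cite{D,CLN}, and this property passes to the limit.

Dulac's theorem is the case $\omega=\omega_3$ of point 4. We quote it, as \cite{CLR} does, and only for Morse centres. The other analytic results that we quote are the four classical statements of Theorem \ref{classical}. No statement of \cite{CLR} is assumed.

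The general plan, which is to blow up and ask whether the resulting unfoldings are trivial, is that of \cite{CLR}. Section \ref{germ} and Lemma \ref{kupka} are streamlined versions of arguments found there, which go back in part to \cite{CL,CM}. The theory of unfoldings is due to Suwa \cite{Su}; for the infinitesimal theory of global unfoldings, and the role played in it by the cohomology of the tangent sheaf, see G\'omez-Mont \cite{GM}, and also Molinuevo \cite{Mol}. The idea of viewing a degenerate singularity as a limit of non-degenerate centres appears, for real analytic systems and without control of the degree, in Giacomini, Gin\'e and Llibre \cite{GGL}.

\section{Notation, definitions and background}

We first recall the local results that will be used.

\begin{theorem}\label{classical}
\begin{enumerate}[{\rm(a)}]
\item {\rm(Poincar\'e, see \cite{IY})} A germ of holomorphic vector field with $1$-jet $R$ is conjugate to $R$ by a diffeomorphism tangent to the identity.
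\item {\rm(Levi, see \cite{Siu})} A meromorphic function on $\{r/2<\max(|z_1|,|z_2|)<r,\ |z_3|<\rho\}$ extends meromorphically to $\{\max(|z_1|,|z_2|)<r,\ |z_3|<\rho\}$.
\item {\rm(Malgrange \cite{Mal})} An integrable germ of holomorphic $1$-form on $(\C^3,0)$ with no zero outside the origin can be written $u\,dF$, with $u,F$ holomorphic and $u(0)\ne0$.
\item {\rm(Poincar\'e--Lyapunov, see \cite{MM})} If a germ of holomorphic $1$-form on $(\C^2,0)$ is formally $u\,df$, with $u$ a unit and $f$ a Morse series, then it has a holomorphic Morse first integral.
\end{enumerate}
\end{theorem}

A foliation $\G$ of degree $\nu-1$ on $\PP^2$ is given by a dicritical form $\omega_\nu$ whose coefficients have no common factor, or equivalently by a section $\theta$ of $\Omega^1_{\PP^2}(\nu+1)$ with finitely many zeros. We always choose coordinates so that no singular point lies on the line $z_3=0$, and we identify $\theta$ with the restriction of $\omega_\nu$ to the plane $\{(x,y,1)\}$. Let $\I$ be the ideal sheaf generated by the coefficients of $\theta$. Its stalks have finite colength, so the local germs in the next lemma may be taken formal.

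\begin{lemma}\label{koszul}
\begin{enumerate}[{\rm(a)}]
\item A homogeneous polynomial of degree $n$ which belongs to $\I$ at every singular point equals $i_Y\omega_\nu$ for a homogeneous vector field $Y$ of degree $n-\nu$.
\item A global section of $\Omega^2(2\nu+2)$ which belongs to $\theta\wedge\Omega^1$ at every singular point equals $\theta\wedge\eta$ for a global section $\eta$ of $\Omega^1(\nu+1)$.
\item Let $\nu=3$. Given a germ of function $c_p$ at each singular point $p$, there is $h\in H^0(\OO(4))$ with $h-c_p\in\I_p$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contraction with $\theta$ gives the Koszul exact sequence
$$0\longrightarrow\OO(2-\nu)\longrightarrow T_{\PP^2}\longrightarrow\I(\nu+1)\longrightarrow0 .$$
Line bundles on $\PP^2$ have no $H^1$, so every twist of this sequence is exact on global sections. This gives (a), since the sections of $T_{\PP^2}(k)$ come from homogeneous vector fields of degree $k+1$. It also gives (b), since $\Omega^1\simeq T_{\PP^2}(-3)$ identifies the exterior product by $\theta$ with the contraction. For $\nu=3$, the vanishing of $H^1(T_{\PP^2})$ and of $H^2(\OO(-1))$ gives $H^1(\I(4))=0$, which implies (c).
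\end{proof}

\begin{definition}
Let $\theta$ be a $1$-form with an isolated zero at the origin of $\C^2$. An \emph{unfolding} of $\theta$ is an integrable form
$$\Theta=a\,dx+b\,dy+c\,dt,\qquad a,b,c\in\C[[x,y,t]],$$
whose restriction to $t=0$ is $\theta$. It is \emph{trivial} if $c$ belongs to the ideal $(a,b)$. The unfoldings \emph{equivalent} to $\Theta$ are the forms $u\,\Phi^*\Theta$, where $\Phi=(\phi(x,y,t),t)$, with $\phi={\rm id}$ and $u=1$ for $t=0$.
\end{definition}

The integrability of $\Theta$ reads
\begin{equation}\label{int}
a(c_y-b_t)+b(a_t-c_x)+c(b_x-a_y)=0 .
\end{equation}
Triviality is unaffected by units and by changes of coordinates that preserve $t$.

Now let $\omega$ be as in Theorem \ref{main}. Let $E$ be the blow-up of the origin and $D\simeq\PP^2$ its exceptional divisor. In the chart $E(x,y,t)=(tx,ty,t)$, the condition $i_R\omega_\nu=0$ gives
\begin{equation}\label{blow}
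E^*\omega=t^{\nu+1}\Theta,\qquad \Theta=a\,dx+b\,dy+c\,dt\ \text{ holomorphic},\qquad \Theta|_{t=0}=\theta .
\end{equation}
The other charts are similar. So $\omega$ provides an unfolding of $\theta$ at each singular point of $\G$.

\section{From the exceptional divisor to the germ: conjugacy and extension}\label{germ}

In this section $\omega$ is as in Theorem \ref{main} and $\nu$ is arbitrary.

\begin{proposition}\label{rigid}
If the unfolding \eqref{blow} is trivial at every singular point of $\G$, then $\F_\omega$ is holomorphically conjugate to $\F_{\omega_\nu}$.
\end{proposition}

\begin{proof}
Let $\mm$ be the maximal ideal of $\OO(\C^3,0)$ and $J$ the ideal of the coefficients of $\omega$. Composed with $E$, these coefficients become $t^\nu a$, $t^\nu b$ and $t^\nu(tc-xa-yb)$. Take $g=g_n+g_{n+1}+\cdots$ in $J$. At a singular point of $\G$ we have $g\circ E\in(a,b,c)=(a,b)$. The singularity is isolated, so $a,b,t$ is a regular sequence, and therefore $t^{-n}g\circ E\in(a,b)$. Setting $t=0$, we see that $g_n$ belongs to $\I$. By Lemma \ref{koszul}(a), there is a vector field $Y$ of degree $n-\nu$ such that $g-i_Y\omega$, which is again in $J$, has order $>n$.

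Apply this repeatedly, starting from $i_R\omega$, whose order is at least $\nu+2$. We get $i_R\omega\in\mm^2J+\mm^N$ for every $N$, hence $i_R\omega\in\mm^2J$ by Krull's intersection theorem. In other words $\omega$ annihilates a holomorphic vector field with $1$-jet $R$. By Theorem \ref{classical}(a) we may assume that $i_R\omega=0$, without changing $\omega_\nu$. Contracting $\omega\wedge d\omega=0$ with $R$ now gives $\omega\wedge L_R\omega=0$, that is,
$$\omega\wedge\sum_k(k-\nu)\,\omega_k=0 .$$
By induction on $k$, the terms of degree $\nu+k$ give $\omega_\nu\wedge\omega_k=0$. Hence $\omega_\nu\wedge\omega=0$.
\end{proof}

\begin{proposition}\label{extend}
\begin{enumerate}[$(1)$]
\item If $\G$ is defined by a closed rational $1$-form, then $\F_\omega$ is defined by a closed meromorphic $1$-form.
\item If $d\theta=\eta_0\wedge\theta$ with $\eta_0$ rational and closed, then $d\omega=\eta\wedge\omega$ with $\eta$ meromorphic and closed.
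\end{enumerate}
\end{proposition}

\begin{proof}
Let $L\subset D$ be the line $z_3=0$, along which $\G$ is regular. Near each point of $L$ the blown-up foliation has a first integral $F$ whose restriction $F_0$ to $D$ is a submersion. Any other one is $\psi(F)$, with $\psi$ invertible. A germ of closed meromorphic form on $D$ tangent to $\G$ can be written $k(F_0)\,dF_0$ with $k$ meromorphic. Its \emph{extension} $k(F)\,dF$ does not depend on the choice of $F$. In case (1), these extensions glue to a closed form which defines the foliation near $L$.

In case (2), write $E^*(\omega/z_3^{\nu+1})=g\,dF$ locally. The function $g$ restricts to a non-zero meromorphic function $g_0$ on $D$, and $\theta=g_0\,dF_0$. The form $\eta_0-dg_0/g_0$ is closed and tangent to $\G$. Let $\eta'$ be the sum of its extension and of $dg/g$. Then $\eta'$ is closed and $d(g\,dF)=\eta'\wedge g\,dF$. Replacing $F$ by $\psi(F)$ adds $d\log\psi'(F)$ to the first summand and subtracts it from the second. So $\eta'$ is well defined near $L$, and $\eta=\eta'+(\nu+1)\,dz_3/z_3$ is a solution there.

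The image under $E$ of a neighbourhood of $L$ contains a domain as in Theorem \ref{classical}(b). In both cases the form we have built therefore extends to a neighbourhood of the origin, and the required identities persist by analytic continuation.
\end{proof}

\section{Singularities with non-zero linear part; their unfoldings}\label{local}

Here $\theta$ is a germ of $1$-form with an isolated zero at the origin of $\C^2$ and with non-zero linear part. The first lemma is classical (Kupka--Reeb, and \cite{CM}).

\begin{lemma}\label{kupka}
Let $\Theta$ be a non-trivial unfolding of $\theta$. Then $d\theta(0)=0$. If moreover $\Theta$ converges and the singularity is not nilpotent, then it is a centre.
\end{lemma}

\begin{proof}
If $d\theta(0)\neq0$, then $b_x-a_y$ is a unit and \eqref{int} gives $c\in(a,b)$. So the linear part of $\theta$ is the differential of a non-zero quadratic form, which has rank two unless the singularity is nilpotent. In rank two, $(a,b)$ is the ideal of a smooth curve, on which $c$ does not vanish identically. Theorem \ref{classical}(c) gives $\Theta=u\,dF$, and $F|_{t=0}$ is a Morse first integral.
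\end{proof}

Let $K=\bigcup_n\C((t^{1/n}))$ be the field of Puiseux series. We call an unfolding \emph{pointed} if $a$ and $b$ vanish on the $t$-axis. Its \emph{generic fibre} is then the form $a\,dx+b\,dy$, regarded as a singular formal $1$-form in $x,y$ over $K$.

\begin{lemma}\label{generic}
If $\theta$ has a non-trivial unfolding, then it has a pointed unfolding whose generic fibre is $u\,df$, with $u,f\in K[[x,y]]$ and $u$ a unit.
\end{lemma}

\begin{proof}
The statement is insensitive to units and to formal changes of coordinates. Let $\Theta$ be non-trivial. By Lemma \ref{kupka} the linear part of $\theta$ is exact, so we may assume $a_x(0)\neq0$. After straightening the surface $a=0$ by a substitution $x\mapsto x+\xi(y,t)$ and dividing by a unit, we have $a=x$. Let $\beta,\gamma\in\C[[y,t]]$ be the restrictions of $b,c$ to $x=0$. Differentiating \eqref{int} with respect to $x$ and setting $x=0$ gives
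\begin{equation}\label{key}
\gamma_y-\beta_t\in(\beta,\gamma).
\end{equation}

Since $\Theta$ is non-trivial, $\beta$ does not divide $\gamma$. Hence some irreducible $\pi$ has multiplicity $j\geq0$ in $\gamma$ and multiplicity $>j$ in $\beta$. The zero of $\theta$ is isolated, so $\pi(y,0)\not\equiv0$, and therefore $\pi$ does not divide $\pi_y$. If $j\geq1$, then $\gamma_y$ is not divisible by $\pi^j$, whereas $\beta_t$, $\beta$ and $\gamma$ are. This contradicts \eqref{key}. So $j=0$: the function $\beta$ vanishes on the branch $\pi=0$ and $\gamma$ does not.

Let $s\mapsto(\sigma(s),s^n)$ be a Puiseux parametrization of this branch, and replace $\Theta$ by its pull-back under $(x,y,t)\mapsto(x,y+\sigma(t),t^n)$. We obtain a pointed unfolding with $c(0,0,t)\not\equiv0$, so that $c$ is a unit of $K[[x,y]]$. It remains to apply the formal Frobenius theorem. By \eqref{int}, the derivations $D_1=\partial_x-(a/c)\partial_t$ and $D_2=\partial_y-(b/c)\partial_t$ of $K[[x,y]]$ commute. They therefore annihilate
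$$f=\sum_{i,k\geq0}\frac{(-x)^i(-y)^k}{i!\,k!}\,D_1^iD_2^k(t).$$
This means that $f_xdx+f_ydy=(f_t/c)(a\,dx+b\,dy)$. Finally $f_t$ is a unit, because the constant term of $f$ is $t$.
\end{proof}

\section{Degree two: local unfoldings are global}\label{global}

In this section $\G$ is a foliation of degree two, given by $\theta\in H^0(\Omega^1(4))$, and $m$ is one of its singular points. By a \emph{global form} we mean
$$\Lambda=\theta(t)+h(t)\,dt,\qquad \theta(t)\in H^0(\Omega^1(4))[[t]],\quad h(t)\in H^0(\OO(4))[[t]],\quad\theta(0)=\theta .$$
Since $g\Lambda\wedge d(g\Lambda)=g^2\Lambda\wedge d\Lambda$ for any function $g$, the form $\Lambda\wedge d\Lambda$ is the product of $dt$ and an element of $H^0(\Omega^2(8))[[t]]$.

\begin{proposition}\label{globalize}
Every unfolding $\Theta$ of $\theta$ at $m$ is equivalent to the germ at $m$ of a global form.
\end{proposition}

\begin{proof}
Put $\Theta_m=\Theta$. At each other singular point $p$, let $\Theta_p=\theta$ be the constant unfolding. Give weight one to $t$ and $dt$, and weight zero to $x,y,dx,dy$. Write $\equiv_n$ for equality modulo terms of weight $\geq n$. We shall modify a global form $\Lambda$, and replace the $\Theta_p$ by equivalent unfoldings, so as to obtain successively for $n=1,2,\dots$
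\begin{equation}\label{Hn}
\Theta_p\equiv_n\Lambda\quad\text{at every singular point }p .
\end{equation}
For $n=1$ take $\Lambda=\theta$. Assume \eqref{Hn} and write
$$\Theta_p\equiv_{n+1}\Lambda+t^n\eta_p+c_p\,d(t^n),$$
where $\eta_p$ is a formal $1$-form and $c_p$ a formal function in $x,y$.

We first remove the $c_p$. By Lemma \ref{koszul}(c) there are $h\in H^0(\OO(4))$ and formal vector fields $X_p$ with $h-c_p=i_{X_p}\theta$. Pulling $\Theta_p$ back by ${\rm id}+t^nX_p$ adds to it $t^nL_{X_p}\theta+(i_{X_p}\theta)\,d(t^n)$, up to terms of higher weight. After doing so, and adding $h\,d(t^n)$ to $\Lambda$, we have $c_p=0$ for all $p$.

We now remove the $\eta_p$. There are no non-zero $3$-forms in $x,y$ alone, so
$$0=\Theta_p\wedge d\Theta_p\equiv_{n+1}\Lambda\wedge d\Lambda-\theta\wedge\eta_p\wedge d(t^n).$$
Thus the part of weight $n$ of $\Lambda\wedge d\Lambda$ is $\Xi\wedge d(t^n)$, where $\Xi\in H^0(\Omega^2(8))$ equals $\theta\wedge\eta_p$ at each $p$. By Lemma \ref{koszul}(b), $\Xi=\theta\wedge\eta$ with $\eta\in H^0(\Omega^1(4))$. Then $\theta\wedge(\eta_p-\eta)=0$, so $\eta_p-\eta=g_p\theta$ for a formal function $g_p$, because the coefficients of $\theta$ are coprime. Adding $t^n\eta$ to $\Lambda$ and multiplying $\Theta_p$ by $1-t^ng_p$ gives \eqref{Hn} with $n+1$ in place of $n$.

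The modifications made at step $n$ have weight at least $n$, so the process converges $t$-adically.
\end{proof}

\begin{corollary}\label{transfer}
Let $\Theta$ be a pointed unfolding of $\theta$ at $m$. There is a foliation $\G'$ of degree two on $\PP^2_K$ with the following properties.
\begin{enumerate}[$(1)$]
\item At one of its singular points, $\G'$ is defined by the generic fibre of $\Theta$, up to a unit and a formal change of coordinates over $K$.
\item If $\G'$ is defined by a closed rational $1$-form, then so is $\G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $m$ as origin, and let $\theta(t)+h(t)\,dt=u\,\Phi^*\Theta$, with $\Phi=(\phi,t)$, be given by Proposition \ref{globalize}. Let $\G'$ be defined by $\theta(t)$. Any non-zero polynomial over $K$ can be \emph{normalized}, by multiplying it by a rational power of $t$, so as to have a finite non-zero value at $t=0$. By Gauss's lemma, a normalized common factor of the homogeneous coefficients of $\theta(t)$ would specialize to a common factor of those of $\theta$. Hence $\G'$ has degree two.

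Let $m(t)\in t\,\C[[t]]^2$ be the solution of $\phi(m(t),t)=0$. With $t$ regarded as a constant we have $\theta(t)=u\,\phi^*(a\,dx+b\,dy)$. Expanding this identity around $m(t)$ gives (1).

Suppose that $P\theta(t)/Q$ is closed, with $P,Q\in K[x,y]$ non-zero and normalized. Then
$$PQ\,d\theta(t)+(Q\,dP-P\,dQ)\wedge\theta(t)=0,$$
and setting $t=0$ gives (2).
\end{proof}

\section{Dulac's theorem: statement and degenerate versions}

The following result is due to Dulac when there is an invariant line. Cerveau and Lins Neto showed that such a line always exists.

\begin{theorem}[\cite{D,CLN}]\label{dulac}
A foliation of degree two on $\PP^2_\C$ which has a centre is defined by a closed rational $1$-form.
\end{theorem}

Two applications of Corollary \ref{transfer} carry it over to degenerate singular points.

\begin{theorem}\label{degenerate}
Let $\G$ be a foliation of degree two on $\PP^2_\C$, given by $\theta$, and let $m$ be a singular point. Each of the following conditions at $m$ implies that $\G$ is defined by a closed rational $1$-form:
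\begin{enumerate}[{\rm(a)}]
\item formally $\theta=u\,df$, with $u$ a unit and $f$ a Morse series;
\item formally $\theta=u\,df$, with $u$ a unit;
\item $\theta$ has non-zero linear part and admits a non-trivial unfolding.
\end{enumerate}
\end{theorem}

\begin{proof}
The field $K$ is algebraically closed, has characteristic zero and has the cardinality of the continuum. It is therefore isomorphic to $\C$ as an abstract field. Conditions (a) and (b), and the conclusion, are preserved by field isomorphisms. So each of these two cases holds over $K$ as soon as it is proved over $\C$.

Case (a) is Theorem \ref{dulac} combined with Theorem \ref{classical}(d).

In case (b), take $m$ as origin and consider the pointed unfolding $\Theta=u\,d(f+txy)$. The Hessian determinant of $f+txy$ at the origin is $f_{xx}(0)f_{yy}(0)-(f_{xy}(0)+t)^2$, a non-zero element of $K$. The foliation $\G'$ of Corollary \ref{transfer} thus satisfies (a). So it is defined by a closed rational form, and so is $\G$.

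In case (c), take the pointed unfolding of Lemma \ref{generic}. Now $\G'$ satisfies (b), and we conclude in the same way.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\emph{Points 1 and 3.} A non-zero dicritical linear form is linearly conjugate to $z_2dz_1-z_1dz_2$, and $d\theta\neq0$ at the only singular point of $\G$. In point 3, each singular point has non-zero linear part and is neither nilpotent nor a centre. In both cases Lemma \ref{kupka} shows that the unfolding \eqref{blow} is trivial at every singular point, and Proposition \ref{rigid} applies.

\vskip0.2cm
\noindent\emph{Point 2.} Since $3\omega_2=i_Rd\omega_2$, we have $\omega_2=\det(z,Az,dz)$ for a constant matrix $A$. The singular points of $\G$ are the eigenlines of $A$. There are finitely many, so $A$ is cyclic and $Q=\det(z,Az,A^2z)\not\equiv0$. The form $\omega_2/Q$ belongs to the coframe dual to the commuting vector fields $z,Az,A^2z$. It is therefore closed, and Proposition \ref{extend}(1) applies.

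\vskip0.2cm
\noindent\emph{Point 4.} Combine Theorem \ref{dulac} and Proposition \ref{extend}(1).

\vskip0.2cm
\noindent\emph{Point 6.} Placing the singular point with zero linear part at the origin, we have
\begin{equation}\label{quad}
\theta=\theta_2+q\,(x\,dy-y\,dx),
\end{equation}
where $q$ and the coefficients of $\theta_2$ are quadratic forms. Let $r=x\partial_x+y\partial_y$ and $P=i_r\theta_2$. If $P$ were zero, $\theta_2$ would be a multiple of $x\,dy-y\,dx$ and $\theta$ would vanish on a curve. So we can put $\alpha=\theta_2/P$ and $\beta=q\,(x\,dy-y\,dx)/P$. These forms satisfy
$$i_r\alpha=1,\qquad i_r\beta=0,\qquad L_r\alpha=0,\qquad L_r\beta=\beta .$$
A $2$-form in the plane is determined by its contraction with $r$, so $d\alpha=0$ and $d\beta=\alpha\wedge\beta$. Hence $d\theta=(\alpha+dP/P)\wedge\theta$, and Proposition \ref{extend}(2) applies.

\vskip0.2cm
\noindent\emph{Point 5.} We first check that no singular point has zero linear part. Otherwise $\theta=a_0\,dx+b_0\,dy$ has the form \eqref{quad}, and we may put the nilpotent point at $(1,0)$. The polynomial $a_0(x,0)$ is a constant multiple of $x^2$ and vanishes at $1$, so it is zero. The linear part of the vector field $b_0\partial_x-a_0\partial_y$ at $(1,0)$ is then triangular. As it is nilpotent, $b_0(x,0)$ has a double zero at $1$. But this polynomial also has a double zero at $0$, and has degree at most three. So $\theta$ vanishes along $y=0$, a contradiction.

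If the unfolding \eqref{blow} is trivial at every singular point, then $\F_\omega$ is conjugate to $\F_{\omega_3}$ by Proposition \ref{rigid}. If not, Theorem \ref{degenerate}(c) and Proposition \ref{extend}(1) show that $\F_\omega$ is defined by a closed meromorphic $1$-form. \qed

\begin{remark}
In point 3, zero linear parts are excluded, as they are in the corresponding proposition of \cite[\S4]{CLR}. This is necessary. Let $P=z_1z_2(z_1+z_2)$, $\omega_3=z_3\,dP-3P\,dz_3$ and $\omega=\omega_3+z_3^4\,dz_3$. Then $\G$ has one singular point with zero linear part, and three where $d\theta\neq0$. The singular set of $\omega_3$ consists of four lines and that of $\omega$ of three, so the two foliations are not conjugate.
\end{remark}

\section{Conclusion}

Points 3 to 6 together cover every foliation $\G$ of degree two. So, for $\nu=3$ and ${\rm Cod\ Sing}\ \omega_3\geq2$, the foliation $\F_\omega$ is always conjugate to $\F_{\omega_3}$, or defined by a closed meromorphic form, or transversely affine. This is the conjecture stated in \cite[\S7]{CLR}, and it includes the resonant case, which is the first open problem of \cite[\S14]{CLR}.

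We end with three questions.

\begin{enumerate}[1.]
\item Does the alternative of point 5 also hold under the hypothesis of point 6?
\item Lemma \ref{koszul}(c) and Proposition \ref{globalize} have analogues in degree three, with the same proofs, because $H^2(\PP^2,\OO(-2))=0$. What can be deduced from them for $\nu=4$, where Dulac's theorem is not available?
\item A proof of Dulac's theorem without computation is asked for in \cite{CLR}, and we have not given one. Can it be extracted from the global form which Proposition \ref{globalize} attaches to the unfolding $d(xy+t)$ of a centre?
\end{enumerate}

\end{document}
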